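\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Eh}{\mathbb{E}_\nu[\hat h]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stochastic Canonical Heights via Nested Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Healey and Hindes on the expected
canonical height of a random sequence of endomorphisms of a projective variety.
The height along a sequence is the common point of a chain of nested intervals,
and the transformation law follows by conditioning on the first few maps. No
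telescoping sum is needed, and no limit is exchanged with an integral.
\end{abstract}

\maketitle

\section{Introduction}

The canonical height of Call and Silverman \cite{CS} turns the approximate
scaling of a Weil height under an endomorphism into an exact identity. If a
variety has several endomorphisms, then one can choose among them at random at
each step, and Healey and Hindes \cite[Theorem 1.2]{HH} showed that an exact
identity survives on average. In this paper, we give a simpler proof of their
theorem in its full generality. Both steps of the proof are visible in a small
case.

\begin{example}\label{eg:coin}
Start at $1\in\mathbb{P}^1(\mathbb{Q})$, and at time $n$ apply $z^2$ or $2z^2$
according as a fair coin shows $\epsilon_n=0$ or $\epsilon_n=1$. The height of
the $n$th point, divided by $2^n$, is $\log 2$ times the binary number
$0.\epsilon_1\epsilon_2\dots\epsilon_n$. These numbers converge, because each
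toss selects one half of the previous dyadic interval. Conditioning on the first
toss shows that the mean $E$ of the limiting normalized height satisfies
\[
E=\frac12\cdot\frac{E}{2}+\frac12\cdot\frac{E+\log 2}{2}.
\]
This is an instance of the transformation law below, and it gives
$E=\frac12\log 2$.
\end{example}

For the general case, we follow the notation of \cite{HH}. Let $V$ be a smooth
projective variety over a global field $K$, and let $S$ be a nonempty, possibly
infinite, set of $K$-endomorphisms of $V$. Since $K$ is countable, so is $S$.
Write $\Phi_{S,n}=S^n$ and $\Phi_S=S^{\mathbb{N}}$. For
$\gamma=(\theta_i)_{i\geq1}\in\Phi_S$ and $P\in V(\overline{K})$, put
\[
\gamma_n=(\theta_1,\dots,\theta_n)\qquad\text{and}\qquad
\gamma_n\cdot P=(\theta_n\circ\dots\circ\theta_1)(P).
\]
A probability measure $\nu_1$ on $S$ determines product measures $\nu_n$ on
$\Phi_{S,n}$ and $\nu$ on $\Phi_S$. Finally, fix a class
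$\eta\in\Pic(V)\otimes\mathbb{R}$ and a Weil height
$h:V(\overline{K})\to\mathbb{R}$ for $\eta$.

\begin{definition}[\cite{HH}]
The set $S$ is \textbf{\emph{height controlled}} with respect to $\eta$ if there
are constants $\alpha>1$ and $C\geq0$ such that every $\phi\in S$ satisfies:
\begin{enumerate}
\item $\phi^*\eta=\alpha_\phi\eta$ for a real number $\alpha_\phi\geq\alpha$;
\item $|h(\phi(Q))-\alpha_\phi h(Q)|\leq C$ for all $Q\in V(\overline{K})$.
\end{enumerate}
\end{definition}

We write $\deg_\eta(\gamma_n)=\alpha_{\theta_1}\cdots\alpha_{\theta_n}$, with the
conventions $\deg_\eta(\gamma_0)=1$ and $\gamma_0\cdot P=P$.

\begin{theorem}[Healey--Hindes]\label{thm:main}
Suppose that $S$ is height controlled with respect to $\eta$, and let $\nu_1$ be
any probability measure on $S$. Then the limit and the integral
\[
\hat h_P(\gamma):=\lim_{n\to\infty}\frac{h(\gamma_n\cdot P)}{\deg_\eta(\gamma_n)}
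\qquad\text{and}\qquad
\Eh(P):=\int_{\Phi_S}\hat h_P\,d\nu
\]
converge for every $P\in V(\overline{K})$ and every $\gamma\in\Phi_S$. Set
\[
d:=\bigg(\sum_{\phi\in S}\frac{\nu_1(\phi)}{\alpha_\phi}\bigg)^{-1}
\qquad\text{and}\qquad
\nu_k^*(\rho):=\frac{d^k\,\nu_k(\rho)}{\deg_\eta(\rho)}
\quad\text{for }\rho\in\Phi_{S,k}.
\]
Then each $\nu_k^*$ is a probability measure, and for all $P\in V(\overline{K})$
and $k\geq1$:
\begin{enumerate}
\item[\textup{(a)}] $\big|\Eh(P)-h(P)\big|\leq C/(\alpha-1)$;\smallskip
\item[\textup{(b)}] $\mathbb{E}_{\nu_k^*}\big[\Eh(\gamma_k\cdot P)\big]=d^k\,\Eh(P)$.
\end{enumerate}
Any other Weil height $h'$ for $\eta$ gives the same limits, and $\Eh=h'+O(1)$.
\end{theorem}

\begin{remark}
Over number fields, the heights $\hat h_P(\gamma)$ are due to Kawaguchi
\cite[Theorem A]{Kawaguchi}, who also identified their average when $S$ is finite
and the maps are weighted by their degrees \cite[Proposition C]{Kawaguchi}. The
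shift identity \eqref{eq:shift} below is his as well. It is recorded in
\cite[Remark 2.3]{HH}, but it is not used there to prove (b).

The closest antecedent of our convergence argument is the work of Peng on two
rational maps of $\mathbb{P}^1$. Peng proves convergence by summing one-step
inequalities equivalent to our Lemma \ref{lem:nest}, and then deduces that the
heights lie in intervals of the kind used below
\cite[Lemmas 2.3 and 2.7]{Peng}. We reverse this order: the intervals are nested
for a trivial reason, and so they construct the height by themselves. The related
device of adding a constant to make a sequence monotone is standard for Green
functions in complex dynamics; see \cite{Sibony}.
\end{remark}

What we contribute is therefore a shorter route, and the savings are as follows.
The proof in \cite{HH} bounds a telescoping sum by a geometric series, applies
that bound to tails of $\gamma$ to verify the Cauchy criterion, and uses dominated
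convergence to write $\Eh$ as a limit of expectations over $\Phi_{S,n}$. It then
obtains (b) from a second use of dominated convergence, together with Fubini's
theorem at each finite level. Here, one inclusion of intervals gives convergence,
integrability and (a) together, and (b) is the integral of a pointwise identity.
The description of $\Eh$ as a limit of expectations, which is taken as the
definition in \cite{DFT}, is no longer needed. Instead it is a consequence, with
an error term.

\begin{corollary}\label{cor:unique}
In the setting of Theorem \ref{thm:main}, let $f:V(\overline{K})\to\mathbb{R}$
satisfy $|f-h|\leq b$ for a constant $b$. Then for all $P$ and all $k\geq1$,
\[
\Big|d^{-k}\,\mathbb{E}_{\nu_k^*}\big[f(\gamma_k\cdot P)\big]-\Eh(P)\Big|
\leq d^{-k}\Big(b+\frac{C}{\alpha-1}\Big).
\]
In particular, $\Eh$ is the only function of the form $h+O(1)$ that obeys the law
\textup{(b)}.
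\end{corollary}

\section{Expected Canonical Heights}

The idea is to thicken each value of the Weil height to an interval. Put
\[
c:=\frac{C}{\alpha-1}\qquad\text{and}\qquad I(Q):=[\,h(Q)-c,\;h(Q)+c\,].
\]

\begin{lemma}\label{lem:nest}
For all $\phi\in S$ and $Q\in V(\overline{K})$, we have
$I(\phi(Q))\subseteq\alpha_\phi\, I(Q)$.
\end{lemma}

\begin{proof}
The midpoints of the two intervals are at most $C$ apart, and the radius of the
second exceeds that of the first by $(\alpha_\phi-1)c\geq C$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
By Lemma \ref{lem:nest}, applied with $Q=\gamma_n\cdot P$ and $\phi=\theta_{n+1}$,
\begin{equation}\label{eq:chain}
I(P)\;\supseteq\;\frac{I(\gamma_1\cdot P)}{\deg_\eta(\gamma_1)}\;\supseteq\;
\frac{I(\gamma_2\cdot P)}{\deg_\eta(\gamma_2)}\;\supseteq\;\cdots.
\end{equation}
The endpoints of these intervals are monotone and bounded, so their midpoints
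$h(\gamma_n\cdot P)/\deg_\eta(\gamma_n)$ converge to a point
$\hat h_P(\gamma)\in I(P)$. The $n$th midpoint depends only on $\gamma_n$, so
$\hat h_P$ is a pointwise limit of measurable functions. Being measurable with
values in $I(P)$, it is integrable, and its mean lies in $I(P)$. This proves (a).

For $\rho\in\Phi_{S,k}$, let $\rho\gamma\in\Phi_S$ be the sequence $\rho$ followed
by $\gamma$. Its first $k+n$ terms send $P$ to $\gamma_n\cdot(\rho\cdot P)$ and
have degree $\deg_\eta(\rho)\deg_\eta(\gamma_n)$. Hence
\begin{equation}\label{eq:shift}
\hat h_P(\rho\gamma)=\frac{\hat h_{\rho\cdot P}(\gamma)}{\deg_\eta(\rho)}.
\end{equation}
The map $(\rho,\gamma)\mapsto\rho\gamma$ identifies $\nu_k\times\nu$ with $\nu$,
and $\hat h_P$ is bounded. By Fubini's theorem, we may therefore integrate
\eqref{eq:shift} first over $\gamma$ and then over $\rho$. This gives
\[
\Eh(P)=\sum_{\rho\in\Phi_{S,k}}\frac{\nu_k(\rho)}{\deg_\eta(\rho)}\,\Eh(\rho\cdot P)
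=d^{-k}\sum_{\rho\in\Phi_{S,k}}\nu_k^*(\rho)\,\Eh(\rho\cdot P),
\]
with absolutely convergent sums, which is (b).

As for the remaining assertions, the sum $\sum_\phi\nu_1(\phi)/\alpha_\phi$ lies in
$(0,1/\alpha]$, and its $k$th power expands to
$\sum_\rho\nu_k(\rho)/\deg_\eta(\rho)$. Thus $\alpha\leq d<\infty$, and $\nu_k^*$
has total mass one. Lastly, $h'-h$ is bounded and
$\deg_\eta(\gamma_n)\geq\alpha^n\to\infty$, so $h'$ gives the same limits as $h$,
and $\Eh=h'+O(1)$ by (a).
\end{proof}

\begin{remark}\label{rem:weaker}
Lemma \ref{lem:nest} only requires a constant $c\geq0$ such that
\begin{equation}\label{eq:weak}
\alpha_\phi\geq1\qquad\text{and}\qquad
|h\circ\phi-\alpha_\phi h|\leq(\alpha_\phi-1)\,c\qquad\text{for all }\phi\in S,
\end{equation}
and we never used that the lengths in \eqref{eq:chain} tend to zero. Hence
Theorem \ref{thm:main}, apart from its last sentence, holds under \eqref{eq:weak}
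alone, with the bound $c$ in (a). When $\inf\alpha_\phi>1$, the existence of such
a $c$ is equivalent to $\sup_{\phi,Q}|h(\phi(Q))/\alpha_\phi-h(Q)|<\infty$, which
is the boundedness condition of \cite{Kawaguchi}.
\end{remark}

\begin{example}[Unicritical maps of unbounded height]
Let $h$ be the usual height on $\mathbb{P}^1(\overline{\mathbb{Q}})$, and let
\[
S=\{z^m+a\,:\,m\geq2,\ a\in\mathbb{Z},\ |a|\leq2^m\}.
\]
Evaluating $z^m+2^m$ at $0$ shows that $S$ is not height controlled. However, the
inequality $h(x+y)\leq h(x)+h(y)+\log2$ gives
\[
|h(z^m+a)-m\,h(z)|\leq h(a)+\log 2\leq(m+1)\log2\leq3(m-1)\log2.
\]
Thus Remark \ref{rem:weaker} applies with $c=3\log2$, for every probability
measure on $S$.
\end{example}

We end by deducing the corollary.

\begin{proof}[(Proof of Corollary \ref{cor:unique})]
By (a), we have $|f-\Eh|\leq b+c$ everywhere. Evaluate this at $\gamma_k\cdot P$,
average with respect to $\nu_k^*$, apply (b), and divide by $d^k$ to obtain the
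stated inequality. If $f$ also obeys (b), then the left side of that inequality is
$|f(P)-\Eh(P)|$ for every $k$, while the right side tends to zero because
$d\geq\alpha>1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CS} G. S. Call and J. H. Silverman,
\emph{Canonical heights on varieties with morphisms},
Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{DFT} J. R. Doyle, P. Fili, and B. Tobin,
\emph{Stochastic equidistribution and generalized adelic measures},
arXiv:2111.08905.

\bibitem{HH} V. O. Healey and W. Hindes,
\emph{Stochastic canonical heights},
J. Number Theory \textbf{201} (2019), 228--256; arXiv:1805.10897.

\bibitem{Kawaguchi} S. Kawaguchi,
\emph{Canonical heights for random iterations in certain varieties},
Int. Math. Res. Not. IMRN (2007); arXiv:math/0510633.

\bibitem{Peng} W. Peng,
\emph{Hausdorff dimension of canonical height spectra},
arXiv:2610.32625.

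\bibitem{Sibony} N. Sibony,
\emph{Dynamique des applications rationnelles de $\mathbb{P}^k$},
in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses \textbf{8},
Soc. Math. France, 1999, 97--185.

\end{thebibliography}

\end{document}
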